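\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,amscd}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Lag}{\mathfrak{L}}
\newcommand{\Hk}{\mathfrak{B}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Ht}{H_{\mathrm{top}}}
\newcommand{\Gin}{\Phi^{\mathrm{Gin}}}
\newcommand{\Nak}{\Phi^{\mathrm{Nak}}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Comparing the Ginzburg and Nakajima constructions]{A short comparison
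of the Ginzburg and Nakajima constructions of $U(\mathfrak{sl}_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 17B10, 17B35}

\begin{abstract}
Savage proved that restriction to a transversal slice is a homomorphism
from Ginzburg's convolution algebra to Nakajima's, compatible with their
actions on the homology of a Spaltenstein variety. We deduce this from the
associativity of convolution, applied to the graph of an inclusion. No local
analysis near the slice is needed. We also construct the underlying
isomorphism of varieties, due to Maffei, by writing down two mutually inverse
maps. The Hecke correspondences can be read off from these maps, and so the
agreement of the two representations and of their natural bases follows too.
\end{abstract}

\maketitle

\section*{Introduction}

Convolution in Borel--Moore homology gives two realizations of the
finite-dimensional irreducible $\mathfrak{sl}_n$-modules. That of Ginzburg
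\cite{G91,CG} uses cotangent bundles of partial flag varieties, and that of
Nakajima \cite{N98} uses quiver varieties. Each comes with a quotient of
$U(\mathfrak{sl}_n)$ and with a basis of the module. Maffei \cite{M05},
confirming a conjecture of \cite{N94}, identified Nakajima's varieties with
the parts of Ginzburg's that lie over a Slodowy slice. Savage
\cite[Theorem~5.5]{S06} then showed that restriction to the slice respects
the algebra and module structures, and concluded that the two modules and
their bases are the same \cite[Corollary~5.6]{S06}. Our aim is a simpler
proof of these results.

Here is the argument in outline. Let $\mu : M \to \mathfrak{gl}_d$ be the
moment map of the cotangent bundle of the variety of $n$-step flags in
$\C^d$, and let $S$ be a transversal slice at a nilpotent element $x$. Put
\[
Z = M \times_{\mathfrak{gl}_d} M,\qquad M' = \mu^{-1}(S),\qquad
Z' = M' \times_S M',\qquad \F_x = \mu^{-1}(x).
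\]
Ginzburg's algebra is $\Ht(Z)$, Nakajima's is identified with $\Ht(Z')$, and
both act on $\Ht(\F_x)$. Let $\Gamma \subset M \times M'$ be the graph of
the inclusion. Convolution with $[\Gamma]$ on the right is the restriction
map $\rho : H_*(Z) \to H_*(Z')$, while convolution with $[\Gamma]$ on the
left does nothing. Hence
\[
c \star [\Gamma] = [\Gamma] \star \rho(c),
\]
and both parts of Savage's theorem follow by moving brackets
(Theorem~\ref{thm:main}).

The proof in \cite{S06}, which is the only earlier one known to us, uses
techniques from \cite[Chapter~3]{CG}. It decomposes an analytic neighborhood
of the slice as a product, follows the irreducible components of $Z$ through
this decomposition, and then applies base locality and the K\"unneth formula
for convolution. None of these steps is used here. The description of direct
and inverse images by means of a graph is of course standard; our observation
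is that it suffices.

The rest of the work in \cite{S06} concerns Maffei's isomorphism $\theta$ and
its effect on Hecke correspondences. Maffei defines $\theta$ by passing to a
larger quiver representation, which he finds by solving a system of equations
inductively; see \cite{ILW} for explicit solutions under further hypotheses.
Mirkovi\'c and Vybornov \cite{MV} follow a similar route with a different
slice, and obtain a closed formula for the nilpotent operator. We use their
slice and their formula, together with the formula for the flag that
\cite{S06} gives over the point $x$. What we add is a direct inverse: the
quiver representation belonging to a flag $F$ is $V_k = \ker x^k/F_k$. This is
in the spirit of Lusztig's description of the central fiber as a Grassmannian
of modules \cite{L00}. It makes the larger quiver unnecessary, so we do not
have to assume Maffei's theorem. Beyond basic facts about the two
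constructions, the only result on quiver varieties that we quote is the list
of generators of their invariant functions.

Sections~\ref{sec:prelim} and~\ref{sec:conv} contain one lemma on slices and
one on convolution. Sections~\ref{sec:gin} and~\ref{sec:nak} fix notation for
the two constructions. The main theorem is proved in Section~\ref{sec:comp}.
In Section~\ref{sec:isom} we construct $\theta$ and match the Chevalley
generators.

\section{Preliminaries}
\label{sec:prelim}

We write $e_k, f_k, h_k$ $(1 \le k \le n-1)$ for the Chevalley generators of
$\mathfrak{sl}_n$, and $\alpha_k$, $\omega_k$ for its simple roots and
fundamental weights. Varieties are complex and reduced. They may be
disconnected, in which case dimensions are computed on each connected
component.

Let $G = GL_d(\C)$ and $\g = \mathfrak{gl}_d(\C)$. Complete a nilpotent
element $x \in \g$ to an $\mathfrak{sl}_2$-triple $\{x,y,h\}$, the zero triple
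being allowed, and let $\g = \bigoplus_r \g_r$ be the eigenspace decomposition
for $\ad h$. By a \emph{slice} at $x$ we mean an affine space $S = x + C$,
where $C$ is an $\ad h$-stable complement to $[x,\g]$ in $\g$. Necessarily
$C \subset \g_{\le 0}$. The Slodowy slice, used in \cite{M05,S06}, is the case
$C = \ker \ad y$. The next lemma is standard (cf.\ \cite{Sl}).

\begin{lem}
\label{lem:slice}
Let $X$ be an irreducible $G$-variety and $\nu : X \to \g$ an equivariant
morphism. Then the scheme $\nu^{-1}(S)$ is reduced, and all its components
have codimension $\codim_\g S$ in $X$. It is smooth if $X$ is.
\end{lem}

\begin{proof}
The set of $u \in S$ with $[\g,u] + C = \g$ is open and contains $x$. It is
stable under the $\C^*$-action $u \mapsto t^2 \Ad(t^{-h})u$, which contracts
$S$ to $x$, so it is all of $S$. Thus the action map $G \times S \to \g$ is
smooth, of relative dimension $\dim G - \codim_\g S$. The same is true of its
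base change along $\nu$, which is the action map
$G \times \nu^{-1}(S) \to X$. All the assertions follow.
\end{proof}

\section{Convolution and the graph of an inclusion}
\label{sec:conv}

We use Borel--Moore homology $H_*$ with complex coefficients, as in
\cite[\S\S 2.6--2.7]{CG}. If $Y$ is closed in a smooth variety $P$, and
$P' \subset P$ is a smooth closed subvariety, then
$c \mapsto c \cap [P']$ is the restriction with supports
$H_*(Y) \to H_*(Y \cap P')$. We write $\Ht(Y)$ for the span of the
fundamental classes of the irreducible components of $Y$.

Let $M_1, M_2, M_3$ be smooth. Call a closed subvariety of $M_1 \times M_2$ a
\emph{correspondence} if it is proper over $M_1$. For correspondences
$Z_{12} \subset M_1 \times M_2$ and $Z_{23} \subset M_2 \times M_3$, the
set-theoretic composite $Z_{12} \circ Z_{23}$ is a correspondence, and
\emph{convolution over $M_2$} is the map
\[
H_*(Z_{12}) \otimes H_*(Z_{23}) \to H_*(Z_{12} \circ Z_{23}),\qquad
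c \star c' = (p_{13})_*(p_{12}^*c \cap p_{23}^*c').
\]
Here the $p_{kl}$ are the projections from $M_1 \times M_2 \times M_3$.
Convolution is associative, for any chain of smooth varieties and
correspondences \cite[\S 2.7]{CG}.

Now let $M'$ be a smooth closed subvariety of a smooth variety $M$, and let
$\Gamma = \{(p,p) \mid p \in M'\} \subset M \times M'$. We write $\star$ for
convolution over $M$ and $\star'$ for convolution over $M'$.

\begin{lem}
\label{lem:graph}
Let $P$ be a smooth variety.
\begin{enumerate}
\item If $Y \subset M' \times P$ is a correspondence and $b \in H_*(Y)$, then
$[\Gamma] \star' b = b$, where $\Gamma \circ Y$ is $Y$ regarded as a subset of
$M \times P$.
\item If $Y \subset P \times M$ is a correspondence and $c \in H_*(Y)$, then
$c \star [\Gamma] = c \cap [P \times M']$ in $H_*(Y \cap (P \times M'))$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), intersecting with $p_{12}^*[\Gamma]$ means restricting to
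$\Gamma \times P \cong M' \times P$. On this subvariety $p_{23}$ is the
identity and $p_{13}$ is the inclusion into $M \times P$. In (2), intersecting
with $p_{23}^*[\Gamma]$ means restricting to
$P \times \Gamma \cong P \times M'$. On this subvariety $p_{12}$ is the
inclusion into $P \times M$ and $p_{13}$ is the identity.
\end{proof}

One more piece of notation will be convenient. Suppose that $c$ is the class
of a subvariety of $P_1 \times P_2$, where $P_1$ and $P_2$ are smooth,
connected and of even dimension. We let $c^\dagger$ be its image under the
exchange of factors, multiplied by $(-1)^{(\dim P_1 - \dim P_2)/2}$, and we
extend $\dagger$ linearly.

\section{Ginzburg's construction}
\label{sec:gin}

The facts in this section are from \cite{G91} and \cite[Chapter~4]{CG}, with
the sign correction of \cite[\S 3]{S06}. Let $\F$ be the variety of flags
$F = (0 = F_0 \subset \dots \subset F_n = \C^d)$, and put
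\[
M = T^*\F = \{(u,F) \in \g \times \F \mid uF_k \subset F_{k-1}
\text{ for all } k\},\qquad \mu(u,F) = u.
\]
The map $\mu$ is proper and $G$-equivariant. The connected components
$M_\ba$ of $M$ are indexed by the sequences $\ba = (a_1,\dots,a_n)$, where
$a_k = \dim F_k/F_{k-1}$. Set $Z = M \times_\g M$ and $\F_x = \mu^{-1}(x)$. For
a $G$-orbit $O \subset \F \times \F$, the conormal bundle of $O$ is
\[
Z_O = \{((u,F'),(u,F)) \in Z \mid (F',F) \in O\}.
\]
The closures of the $Z_O$ are the irreducible components of $Z$, and they have
half the dimension of $M \times M$. Under convolution, $\Ht(Z)$ is an algebra
and $\Ht(\F_x)$ is a module over it.

Let $Y_k(\ba)$ be the set of pairs $(F',F)$ such that $F$ has type $\ba$, the
space $F'_k$ contains $F_k$ as a hyperplane, and $F'_l = F_l$ for $l \ne k$.
It is a closed orbit or is empty. Let $\Delta_\ba$ be the diagonal of $M_\ba$.

\begin{theo}[Ginzburg]
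The assignments
\[
\Gin(e_k) = \sum_\ba [Z_{Y_k(\ba)}],\quad
\Gin(f_k) = \Gin(e_k)^\dagger,\quad
\Gin(h_k) = \sum_\ba (a_k - a_{k+1})[\Delta_\ba]
\]
define a surjective homomorphism $U(\mathfrak{sl}_n) \to \Ht(Z)$, whose kernel
is the annihilator $I_d$ of $(\C^n)^{\otimes d}$. If $x^n = 0$ and $x$ has
$w_k$ Jordan blocks of size $k$, then $\Ht(\F_x)$ is irreducible of highest
weight $\sum_{k<n} w_k\omega_k$.
\end{theo}

\section{Nakajima's construction}
\label{sec:nak}

Let $V = \bigoplus_{k=1}^{n-1} V_k$ and $W = \bigoplus_{k=1}^{n-1} W_k$ have
graded dimensions $\bv$ and $\bw$, and put $V_0 = V_n = 0$. A
\emph{representation} is a quadruple $(A,B,i,j)$ in which $A$ and $B$ are
endomorphisms of $V$ of degrees $1$ and $-1$, the maps $i : W \to V$ and
$j : V \to W$ have degree $0$, and
\begin{equation}
\label{eq:adhm}
BA - AB = ij.
\end{equation}
It is \emph{stable} if $i(W)$ generates $V$ under $A$ and $B$. These are the
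conventions of \cite{M05}; the moment map equation of \cite{S06} is obtained by
changing the sign of $j$.

The group $G_\bv = \prod_k GL(V_k)$ acts on representations. The quiver variety
$\M(\bv,\bw)$ is the geometric quotient of the stable ones, and it is smooth.
It has a projective morphism $\pi$ to the affine quotient $\M_0(\bv,\bw)$ of
all representations. Adding a zero representation embeds $\M_0(\bv,\bw)$ in
$\M_0(\bv+\bv',\bw)$, so we can define
\[
Z(\bv^1,\bv^2;\bw) = \{(p^1,p^2) \in \M(\bv^1,\bw) \times \M(\bv^2,\bw)
\mid \pi(p^1) = \pi(p^2)\}
\]
and $\Lag(\bv,\bw) = \pi^{-1}(0)$. We write $\M(\bw)$, $Z(\bw)$ and
$\Lag(\bw)$ for the disjoint unions of these varieties over all dimension
vectors. Only finitely many terms are nonempty.

\begin{prop}[{\cite[Theorem~1.3]{L98}, \cite[Lemma~7]{M05};
see \cite[Theorem~2.2.1]{MV}}]
\label{prop:inv}
The coordinate ring of $\M_0(\bv,\bw)$ is generated by the matrix entries of
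the maps
\begin{equation}
\label{eq:inv}
jA^{s-m}B^{l-m}i : W_l \to W_s,\qquad 1 \le m \le l,s \le n-1.
\end{equation}
\end{prop}

Adding a zero representation does not change these maps. So a pair of points
lies in $Z(\bw)$ exactly when their maps \eqref{eq:inv} agree, and a point lies
in $\Lag(\bw)$ exactly when its maps \eqref{eq:inv} vanish.

Let $\be^k$ be the $k$th unit vector. The \emph{Hecke correspondence}
$\Hk_k(\bv,\bw) \subset Z(\bv-\be^k,\bv;\bw)$ consists of the pairs $(V/L,V)$,
where $V$ is a stable representation and $L \subset V_k$ is a line killed by
$A$, $B$ and $j$. Let $\Delta_\bv$ be the diagonal of $\M(\bv,\bw)$, and put
$\omega_\bw = \sum w_k\omega_k$ and $\alpha_\bv = \sum v_k\alpha_k$.

\begin{theo}[\cite{N98}]
Under convolution, $\Ht(Z(\bw))$ is an algebra and $\Ht(\Lag(\bw))$ is a module
over it. The assignments
\begin{gather*}
\Nak(e_k) = \sum_\bv [\Hk_k(\bv,\bw)],\qquad
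\Nak(f_k) = \Nak(e_k)^\dagger,\\
\Nak(h_k) = \sum_\bv \langle h_k,\omega_\bw - \alpha_\bv\rangle [\Delta_\bv]
\end{gather*}
define a surjective homomorphism $U(\mathfrak{sl}_n) \to \Ht(Z(\bw))$, and
$\Ht(\Lag(\bw))$ is irreducible of highest weight $\omega_\bw$.
\end{theo}

We denote the kernel of $\Nak$ by $J_\bw$.

\section{Comparing the two constructions}
\label{sec:comp}

Fix $\bw$, let $d = \sum_k kw_k$, and let $x \in \g$ be nilpotent of type
$1^{w_1}2^{w_2}\cdots(n-1)^{w_{n-1}}$. Let $S$ be any slice at $x$, and put
\[
M' = \mu^{-1}(S),\qquad M'_\ba = M' \cap M_\ba,\qquad Z' = M' \times_S M'.
\]
By Lemma~\ref{lem:slice}, $M'$ is smooth, of codimension $\codim_\g S$ in $M$.
The quiver varieties enter the main theorem only through an isomorphism
$\theta : \M(\bw) \to M'$ such that
\begin{equation}
\label{eq:theta}
(\theta \times \theta)(Z(\bw)) = Z',\qquad \theta(\Lag(\bw)) = \F_x.
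\end{equation}
In \cite{S06}, $S$ is the Slodowy slice and $\theta$ is Maffei's isomorphism.
The argument below applies to any $\theta$ satisfying \eqref{eq:theta}. We
construct one, and check that it is Maffei's, in Section~\ref{sec:isom}.

The two points of a pair in $Z$ have the same image under $\mu$. Therefore
$Z \cap (M \times M') = Z'$, and we can define
\[
\rho : H_*(Z) \to H_*(Z'),\qquad \rho(c) = c \cap [M \times M'].
\]

\begin{lem}
\label{lem:comp}
If $X$ is an irreducible component of $Z$, then $X \cap Z'$ is a (possibly
empty) union of irreducible components of $Z'$, and $\rho([X]) = [X \cap Z']$
is the sum of their classes. In particular $\rho$ maps $\Ht(Z)$ to $\Ht(Z')$.
\end{lem}

\begin{proof}
Since $G$ is connected, it preserves $X$. By Lemma~\ref{lem:slice}, the
intersection $X \cap (M \times M')$ is reduced and has the expected dimension.
Each of its components therefore occurs in $\rho([X])$ with multiplicity one
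\cite[\S\S 8.2, 19.2]{Fu}. These components have half the dimension of
$M' \times M'$, and they cover $Z'$ as $X$ varies, so they are components
of $Z'$.
\end{proof}

\begin{theo}[{\cite[Theorem~5.5]{S06}}]
\label{thm:main}
\leavevmode
\begin{enumerate}
\item The map
$\rho : \Ht(Z) \to \Ht(Z') \cong \bigoplus_{\bv^1,\bv^2}
\Ht(Z(\bv^1,\bv^2;\bw))$ is a homomorphism of convolution algebras.
\item The diagram below commutes. Its vertical arrows are convolution over
$M$, $M'$ and $\M(\bw)$, and its isomorphisms are induced by $\theta$.
\end{enumerate}
{\small
\[
\begin{CD}
\Ht(Z) \otimes \Ht(\F_x) @>{\rho \otimes 1}>> \Ht(Z') \otimes \Ht(\F_x)
@>{\cong}>> \Ht(Z(\bw)) \otimes \Ht(\Lag(\bw)) \\
@VVV @VVV @VVV \\
\Ht(\F_x) @= \Ht(\F_x) @>{\cong}>> \Ht(\Lag(\bw))
\end{CD}
\]}
\end{theo}

\begin{proof}
By \eqref{eq:theta}, $\theta$ identifies the varieties that define convolution
over $\M(\bw)$ with those that define convolution over $M'$. This gives the
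algebra isomorphism in (1) and the right square in (2).

Let $c \in H_*(Z)$. Lemma~\ref{lem:graph} gives
\[
c \star [\Gamma] = \rho(c) = [\Gamma] \star' \rho(c).
\]
Let $Y$ be either $Z' \subset M' \times M'$ or
$\F_x \subset M' \times \mathrm{pt}$, so that $Z \circ Y = Z' \circ Y = Y$. For
$b \in H_*(Y)$, associativity and Lemma~\ref{lem:graph}(1) give
\begin{equation}
\label{eq:key}
c \star b = c \star ([\Gamma] \star' b) = (c \star [\Gamma]) \star' b
= [\Gamma] \star' (\rho(c) \star' b) = \rho(c) \star' b.
\end{equation}
For $Y = \F_x$, this is the left square in (2). For $Y = Z'$ and
$b = \rho(c')$, it gives
\[
\rho(c \star c') = (c \star c') \star [\Gamma]
= c \star (c' \star [\Gamma]) = c \star \rho(c') = \rho(c) \star' \rho(c').
\]
Finally, $\rho$ takes the diagonal of $M$ to the diagonal of $M'$ by
Lemma~\ref{lem:comp}, so it preserves the unit.
\end{proof}

\begin{rem}
In \cite{S06} the restriction map is called $i^*$ and is written as
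$c \mapsto c \cap [M' \times M']$. Read literally, this lowers degrees twice as
much as it should, and it vanishes for $x \ne 0$ because $M'$ has trivial
normal bundle. The map used in the proofs there takes the class of a component
$X$ to that of $X \cap Z'$, and by Lemma~\ref{lem:comp} this map is $\rho$.
Likewise, the isomorphism of $\Ht(\F_x)$ called $i^*$ there is to be read as
the identity.
\end{rem}

\section{The isomorphism of varieties and the Chevalley generators}
\label{sec:isom}

For $\bv$ as in Section~\ref{sec:nak}, put $v_0 = v_n = 0$ and define
$\ba(\bv)$ by
\[
a_k = w_k + \dots + w_{n-1} - v_k + v_{k-1},\qquad 1 \le k \le n.
\]

\begin{prop}
\label{prop:theta}
For every slice $S$ at $x$ there is an isomorphism $\theta : \M(\bw) \to M'$
that satisfies \eqref{eq:theta} and for which
\[
\theta(\M(\bv,\bw)) = M'_{\ba(\bv)},\qquad
(\theta \times \theta)(\Hk_k(\bv,\bw)) = Z_{Y_k(\ba(\bv))} \cap Z'.
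\]
\end{prop}

We first prove this for the slice of Mirkovi\'c and Vybornov. Write
\[
D = \C^d = \bigoplus_{1 \le m \le l \le n-1} W_l^{(m)},
\]
where $W_l^{(m)}$ is a copy of $W_l$. After conjugating, we may assume that the
triple acts on the copies $\xi^{(m)}$ of $\xi \in W_l$ by
\[
x\xi^{(m)} = \xi^{(m-1)},\qquad y\xi^{(m)} = m(l-m)\xi^{(m+1)},\qquad
h\xi^{(m)} = (l+1-2m)\xi^{(m)},
\]
where $\xi^{(0)} = 0$. Then $D_k = \ker x^k$ is the sum of the $W_l^{(m)}$ with
$m \le k$. Let $p_k : D \to D_k$ be the projection along the other summands.
Let $T$ be the affine space of operators $u$ of the form
\begin{equation}
\label{eq:T}
uf = xf + \sum_{s=1}^{n-1} (z_s p_s f)^{(s)},\qquad z_s \in \Hom(D_s,W_s).
\end{equation}
An operator commuting with $x$ is determined by its restrictions
$W_s^{(s)} \to D_s$, and these are arbitrary. So the trace form pairs $T - x$
perfectly with the centralizer of $x$, whose orthogonal space is $[x,\g]$. As
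$T - x$ is also $\ad h$-stable, $T$ is a slice.

\begin{proof}[Proof of Proposition~\ref{prop:theta} for $S = T$]
\emph{From representations to flags.} Given a stable representation, define
for $0 \le k \le n$
\begin{equation}
\label{eq:phi}
\phi_k : D_k \to V_k,\qquad
\phi_k \xi^{(m)} = A^{k-m}B^{l-m}i\xi \quad (\xi \in W_l).
\end{equation}
Let $F_k = \ker \phi_k$, and let $u \in T$ be given by $z_s = j\phi_s$. For
$f \in D_k$ and $\xi \in W_k$ we have
\begin{equation}
\label{eq:four}
A\phi_k f = \phi_{k+1}f,\quad
B\phi_k f = \phi_{k-1}p_{k-1}uf,\quad
i\xi = \phi_k\xi^{(k)},\quad
j\phi_k f = z_k f.
\end{equation}
Only the second identity, which we need for $1 \le k \le n$, is not a
definition. By \eqref{eq:adhm},
\[
BA^{k-m} = A^{k-m}B + \sum_{s=m}^{k-1} A^{k-1-s}\,ij\,A^{s-m}.
\]
Applying this to $B^{l-m}i\xi$, where $\xi \in W_l$, gives
\[
B\phi_k\xi^{(m)} = \phi_{k-1}\Bigl(\xi^{(m-1)} +
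\sum_{s=m}^{k-1} (z_s\xi^{(m)})^{(s)}\Bigr) = \phi_{k-1}p_{k-1}u\xi^{(m)},
\]
as required.

By \eqref{eq:four} and stability, each $\phi_k$ is onto, and
$F_k \subset F_{k+1}$. So $F$ is a flag of type $\ba(\bv)$. If $f \in F_k$, then
$z_s f = j\phi_s f = 0$ for all $s \ge k$. Hence $uf \in D_{k-1}$, and
$\phi_{k-1}uf = B\phi_k f = 0$. Thus $(u,F) \in M'$, and we set
$\theta[A,B,i,j] = (u,F)$.

\emph{From flags to representations.} Let $(u,F) \in M'$. The operators $x$ and
$u - x$ take values in complementary sums of the $W_l^{(m)}$. So
$uf \in D_{k-1}$ implies $xf \in D_{k-1}$, that is, $f \in D_k$. By induction,
$F_k \subset D_k$. Put
\[
V_k = D_k/F_k,
\]
let $\phi_k$ be the quotient map, and \emph{define} $A,B,i,j$ by
\eqref{eq:four}. This makes sense because $F_k \subset F_{k+1}$ and
$uF_k \subset F_{k-1} \subset D_{k-1}$; the last inclusion also gives
$z_kF_k = 0$. For $f \in D_k$ with $1 \le k \le n-1$,
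\[
(BA - AB)\phi_k f = \phi_k(p_k - p_{k-1})uf = \phi_k\bigl((z_k f)^{(k)}\bigr)
= ij\phi_k f,
\]
so \eqref{eq:adhm} holds. Since $p_{m-1}u\xi^{(m)} = \xi^{(m-1)}$, we have
$B\phi_m\xi^{(m)} = \phi_{m-1}\xi^{(m-1)}$. It follows that the quotient maps
$\phi_k$ are given by \eqref{eq:phi}. Hence the representation is stable, and
$\theta$ sends it to $(u,F)$.

Conversely, \eqref{eq:four} says that every stable representation is isomorphic
to the one built from its pair $(u,F)$. The two constructions are therefore
mutually inverse. They are morphisms, since they only involve kernels and
quotients of maps of vector bundles of constant rank.

\emph{The correspondences.} The blocks of $u - x$ are exactly the maps
\eqref{eq:inv}, so Proposition~\ref{prop:inv} gives \eqref{eq:theta}. Passing
from $V$ to $V/L$, for a line $L \subset V_k$ killed by $A$, $B$ and $j$,
replaces $F_k$ by $\phi_k^{-1}(L)$ and changes neither $u$ nor the other $F_l$.
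Conversely, let $(u,F')$ and $(u,F)$ lie in $M'$, with $(F',F) \in Y_k(\ba)$. By
\eqref{eq:four}, the natural surjections $D_l/F_l \to D_l/F'_l$ commute with
$A,B,i,j$. Their kernel is the line $F'_k/F_k$, which is thus killed by $A$,
$B$ and $j$.
\end{proof}

To change the slice we use the group $U = 1 + \g_{\le -2}$. The following lemma
is a well-known form of Kostant's cross-section theorem; compare
\cite[Lemma~2.1]{GG} and \cite[Theorem~5.5]{WWY}.

\begin{lem}
\label{lem:gauge}
For every slice $S = x + C$, conjugation is an isomorphism
$U \times S \to x + \g_{\le 0}$.
\end{lem}

\begin{proof}
Let $r \le 0$. The component of $(1+\eta)(x+z)(1+\eta)^{-1}$ in $\g_r$ is
$[\eta_{r-2},x] + z_r$ plus a polynomial in the $\eta_{r'-2}$ and $z_{r'}$ with
$r' > r$. Now $\g_r = [\g_{r-2},x] \oplus (C \cap \g_r)$, and $\ad x$ is
injective on $\g_{r-2}$. So we can solve for $\eta_{r-2}$ and $z_r$, uniquely
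and polynomially, by descending induction on $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta} in general]
Apply Lemma~\ref{lem:gauge} to $S$ and to $T$. For each $u \in T$ there is a
unique $g(u) \in U$ that conjugates $u$ into $S$. It depends algebraically on
$u$, we have $g(x) = 1$, and the resulting map $T \to S$ is an isomorphism. So
$(u,F) \mapsto g(u) \cdot (u,F)$ is an isomorphism
$\mu^{-1}(T) \to \mu^{-1}(S)$ that fixes $\F_x$ pointwise. It moves all points
of a fiber of $\mu$ by the same element of $G$, and so it respects every
$Z_O$. Compose it with the isomorphism already constructed.
\end{proof}

\begin{cor}[{cf.\ \cite[Corollary~5.6]{S06}}]
\label{cor:gen}
Under the identification given by $\theta$, we have $\rho \circ \Gin = \Nak$.
Thus $I_d \subset J_\bw$, and $\rho$ is the quotient map
$U(\mathfrak{sl}_n)/I_d \to U(\mathfrak{sl}_n)/J_\bw$. Moreover
$\theta_* : \Ht(\Lag(\bw)) \to \Ht(\F_x)$ is an isomorphism of
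$\mathfrak{sl}_n$-modules that matches the bases of irreducible components.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}(1), it is enough to check the first assertion on
generators. For $e_k$, combine Lemma~\ref{lem:comp} with
Proposition~\ref{prop:theta}. For $h_k$, note also that
\[
a_k - a_{k+1} = w_k - 2v_k + v_{k-1} + v_{k+1}
= \langle h_k,\omega_\bw - \alpha_\bv\rangle.
\]
For $f_k$, observe that $\rho$ commutes with $\dagger$ on $\Ht(Z)$. This follows
from Lemma~\ref{lem:comp}, because the codimension of $M'_\ba$ in $M_\ba$ does
not depend on $\ba$. The statement about modules now follows from
Theorem~\ref{thm:main}(2), and the bases match because $\theta$ restricts to an
isomorphism $\Lag(\bw) \cong \F_x$.
\end{proof}

It remains to see that these statements concern the same map $\theta$ as those
of \cite{S06}. Nothing above depends on this.

\begin{prop}
For the Slodowy slice, $\theta$ is the isomorphism defined in \cite{M05}.
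\end{prop}

\begin{proof}
We recall what we need from \cite[Lemma~15, Definition~16, Lemma~18]{M05}. To a
stable representation Maffei attaches the spaces
$\tilde V_k = V_k \oplus \bigoplus_{m \le l-k} W_l^{(m)}$, with
$\tilde V_0 = D$, and maps $\tilde A$, $\tilde B$ of degrees $1$, $-1$ that
commute on $\tilde V_k$ for $k \ge 1$. His point of $M'_{\ba(\bv)}$ is given by
$\tilde u = \tilde B\tilde A|_D$ and $\tilde F_k = \ker \tilde A^k|_D$. The maps
have the following form.
\begin{enumerate}
\item[(a)] The only blocks of $\tilde A : \tilde V_{k-1} \to \tilde V_k$ are
$A : V_{k-1} \to V_k$, the maps $B^{l-k}i : W_l^{(1)} \to V_k$, the identity
maps $W_l^{(m+1)} \to W_l^{(m)}$, and certain maps
$W_{l'}^{(m')} \to W_l^{(m)}$ with $l - 2m \le l' - 2m'$.
\item[(b)] The only block of $\tilde B : \tilde V_k \to \tilde V_{k-1}$ with
target $W_l^{(1)}$ is the identity of $W_l^{(1)}$ if $l > k$, and is
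$j : V_k \to W_k$ if $l = k$.
\end{enumerate}
Let $(u,F)$ be the point over $T$ attached to the same representation. Define
$\gamma : D \to D$ by taking the $W_l^{(m)}$-component of $\gamma f$ to be the
$W_l^{(1)}$-component of $\tilde A^{m-1}f$. By (a), $\gamma$ lies in $U$, and
the $V_k$-component of $\tilde A^k f$ is $\phi_k p_k\gamma f$. Hence
$\gamma\tilde F_k \subset F_k$, with equality because the dimensions agree.
Since $\tilde A^{m-1}\tilde u = \tilde B\tilde A^m$ on $D$, comparing (b) with
\eqref{eq:T} gives $\gamma\tilde u = u\gamma$. Therefore $g(u) = \gamma^{-1}$
and $(\tilde u,\tilde F) = g(u) \cdot (u,F)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CG}
N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry},
Birkh\"auser, Boston, 1997.

\bibitem{Fu}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, Berlin, 1998.

\bibitem{GG}
W.~L. Gan and V.~Ginzburg, Quantization of Slodowy slices,
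\emph{Int. Math. Res. Not.} (2002), no.~5, 243--255.

\bibitem{G91}
V.~Ginzburg, Lagrangian construction of the enveloping algebra
$U(\mathfrak{sl}_n)$, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 312 (1991),
907--912.

\bibitem{ILW}
M.~S. Im, C.-J. Lai and A.~Wilbert, A study of irreducible components of
Springer fibers using quiver varieties, arXiv:2009.08778.

\bibitem{L98}
G.~Lusztig, On quiver varieties, \emph{Adv. Math.} 136 (1998), 141--182.

\bibitem{L00}
G.~Lusztig, Remarks on quiver varieties, \emph{Duke Math. J.} 105 (2000),
239--265.

\bibitem{M05}
A.~Maffei, Quiver varieties of type A, \emph{Comment. Math. Helv.} 80 (2005),
1--27. Cited in the numbering of arXiv:math/9812142.

\bibitem{MV}
I.~Mirkovi\'c and M.~Vybornov, with an appendix by V.~Krylov, Comparison of
quiver varieties, loop Grassmannians and nilpotent cones in type A,
\emph{Adv. Math.} 407 (2022); arXiv:1905.01810.

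\bibitem{N94}
H.~Nakajima, Instantons on ALE spaces, quiver varieties, and Kac--Moody
algebras, \emph{Duke Math. J.} 76 (1994), 365--416.

\bibitem{N98}
H.~Nakajima, Quiver varieties and Kac--Moody algebras, \emph{Duke Math. J.} 91
(1998), 515--560.

\bibitem{S06}
A.~Savage, On two geometric constructions of $U(\mathfrak{sl}_n)$ and its
representations, \emph{J. Algebra} 305 (2006), 664--686. Citations refer to
arXiv:math/0411105.

\bibitem{Sl}
P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture
Notes in Math. 815, Springer, Berlin, 1980.

\bibitem{WWY}
B.~Webster, A.~Weekes and O.~Yacobi, A quantum Mirkovi\'c--Vybornov
isomorphism, \emph{Represent. Theory} 24 (2020), 38--84.

\end{thebibliography}

\end{document}
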